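# A short proof that Lefschetz monodromy acts densely and ergodically on character varieties

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $D$ be a very ample divisor on a smooth projective surface. Banerjee proved that for $k\ge 7$ the monodromy group of $|kD|$ has Zariski dense orbits on character varieties of complex semisimple groups, and is ergodic on those of compact semisimple groups. We give a short proof of both statements, valid for $k\ge5$. Using one explicit pencil and a Coxeter element, we show that characters of vanishing cycles give local coordinates at a general point of the character variety.

## 1. Introduction

Let $X$ be a smooth connected complex projective surface, $D$ a very ample divisor, and $U\subset|kD|$ the set of smooth curves. Fix $\Sigma\in U$, with genus $g$ and fundamental group $\pi$. The *monodromy group* $\Gamma$ is the image of $\pi_1(U)$ in $\mathrm{Mod}(\Sigma)\subset\mathrm{Out}(\pi)$. It is also the monodromy group of any Lefschetz pencil in $|kD|$ [Vo, Theorem 3.22].

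Let $G$ be a connected complex semisimple group and $K$ a maximal compact subgroup. Then $\Gamma$ acts on
$$\mathcal X_G=\mathrm{Hom}(\pi,G)/\!/G\qquad\text{and}\qquad \mathcal X_K=\mathrm{Hom}(\pi,K)/K .$$
The connected components $\mathcal X_G^\sigma$ and $\mathcal X_K^\sigma$ are labelled by the obstruction $\sigma\in\pi_1(G)$ to lifting a representation to the universal cover. The whole mapping class group preserves $\sigma$, so density and ergodicity must be understood one component at a time. If $G$ is simply connected, there is only one component.

**Theorem.** *Suppose that $k\ge5$, or that $k=4$ and $D^2>1$. For every $\sigma\in\pi_1(G)$:*

**(A)** *$\Gamma$ has a Zariski dense orbit in $\mathcal X_G^\sigma$.*

**(B)** *$\Gamma$ acts ergodically on $\mathcal X_K^\sigma$ with respect to the symplectic measure.*

**Earlier work.** Ergodicity of the full mapping class group is due to Goldman [G3] for $SU(2)$ and to Pickrell and Xia [PX] in general. Katzarkov, Pantev and Simpson [KPS] proved density for sufficiently ample pencils when $H^1(X,\mathbb Z)=0$ and the group is $GL_n$ with $n$ odd, and they conjectured a general statement.

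For $k\ge7$ the Theorem is due to Banerjee [B, Theorems 1.4 and 1.5]. His proof, the only earlier one known to me, enlarges $\Gamma$ step by step to $\mathrm{Mod}(\Sigma)$ without changing its invariant functions. It uses several gluing inductions and three substantial inputs:

- the Pickrell–Xia theorem for the one-holed torus;
- the description of singularity monodromy by framed mapping class groups [CS, PS];
- the results of Banerjee and Salter on surface braid groups and tacnodal degenerations [BS1, BS2].

**What is new.** The proof below uses none of these inputs and no ergodicity theorem for a mapping class group. It also lowers the bound on $k$.

We follow the strategy of Goldman and Xia [GX]: a function invariant under a Dehn twist is invariant under the associated Hamiltonian flows. So we must show that an infinitesimal deformation which preserves the characters of all vanishing cycles is trivial. Such a deformation is an affine action of $\pi$ on the Lie algebra, and we need a fixed point. There are two new steps.

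1. The fundamental group of an $E_6$ Milnor fibre $F\subset\Sigma$ has a fixed point (§4). This is linear algebra. It works for all $G$ and replaces the invariant theory used in [GX, GLX] for $SU(2)$ and $SU(3)$.
2. That point is fixed by all of $\pi$ (§5). The reason is that the pointed monodromy is generated by elements preserving either $F$ or a one-holed torus inside $F$. We read this off from a single pencil (§3).

Part (A) is completed in §6. Part (B) needs an additional codimension estimate, given in §7.

## 2. Notation and standard facts

Adjunction gives $2g-2\ge k(k-1)D^2-2k$, so $g\ge6$. We use only that $k\ge4$ and $g\ge5$. Let $\widetilde\Gamma$ be the preimage of $\Gamma$ in $\mathrm{Aut}(\pi)$.

Put $d=\dim G$ and $r=\operatorname{rank}G$. We write $Av$ for the adjoint action of $A\in G$ on $v\in\mathfrak g$, and $\mathfrak g^A$ for its fixed space. Always $\dim\mathfrak g^A\ge r$, and $(1-A)\mathfrak g=(\mathfrak g^A)^\perp$ for the Killing form. *Very general* means outside a countable union of proper Zariski closed subsets.

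**Cocycles.** An infinitesimal deformation of a representation $\rho$ is a cocycle, that is, a map $u$ to $\mathfrak g$ with $u(ab)=u(a)+\rho(a)u(b)$. It defines an affine action
$$a\cdot v=\rho(a)v+u(a)\qquad(v\in\mathfrak g).$$
"Fixed point" always refers to this action. The cocycle is a coboundary, meaning tangent to the conjugation orbit, exactly when the whole group has a fixed point.

For $\chi\in\mathbb C[G]^G$ put $\chi_a(\rho)=\chi(\rho(a))$. Say that $u$ *preserves* $a$ if $d\chi_a(u)=0$ for all $\chi$. On a dense Zariski open subset of $G$, the differentials $d\chi$ have rank $r$ and cut out the tangent space to the conjugacy class. Hence:

> **(1)** If $\rho(a)$ is general and $u$ preserves $a$, then $u(a)\in(1-\rho(a))\mathfrak g$, so $a$ has a fixed point.

**Goldman's symplectic form** [G1, G2]. The following holds for both $G$ and $K$. If $\mathfrak g^{\rho(\pi)}=0$, the representation space is smooth at $\rho$, of dimension $(2g-1)d$, and its tangent space is the space of cocycles. This space carries a skew form $\omega$ whose kernel is the space of coboundaries.

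Let $a\in\pi$ be represented by a nonseparating simple closed curve. Choose standard generators of $\pi$, the first conjugate to $a$, and write $\rho=(A_1,B_1,\dots,A_g,B_g)$. The Dehn twist about $a$ replaces $B_1$ by $B_1A_1^{\pm1}$. For a class function $\chi$, the *twist flow* replaces $B_1$ by $B_1\exp(t\nabla\chi(A_1))$, where the gradient $\nabla\chi(A_1)$ lies in $\mathfrak g^{A_1}$. Its velocity $\tau_{\chi,a}$ satisfies
$$\omega(\tau_{\chi,a},u)=\pm\, d\chi_a(u).\tag{2}$$

Other standard results are stated where they are used.

## 3. One pencil

Since $U$ is connected, we may choose $\Sigma$ as we like.

**Proposition 1.** *For a suitable $\Sigma\in U$ and base point $x$, there are subsurfaces $x\in S\subset F\subset\Sigma$, of genus $1$ and $3$ and each with one boundary component, with the following properties. Write $\Psi=\pi_1(S,x)\subset\Phi=\pi_1(F,x)\subset\pi$.*

*(i) $F$ is a regular neighbourhood of six simple closed curves indexed by the vertices of the $E_6$ diagram. Adjacent curves cross once and the others are disjoint. The six Dehn twists lie in $\Gamma$.*

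*(ii) There is a normal subgroup $N\supset\Phi$ of $\pi$ such that conjugation by any element of $N$ is a product of elements $\theta\in\widetilde\Gamma$, each satisfying $\theta\Phi=\Phi$ or $\theta\Psi=\Psi$.*

*Proof.* Let $E=\{(C,x')\in U\times X: x'\in C\}$ be the space of pointed smooth curves. Like any dominant morphism of complex varieties, $E\to X$ is a topological fibre bundle over a dense Zariski open set $X^\circ$ [Ve, Corollaire 5.1]. Fix $x\in X^\circ$. The fibre over $x$ is the set $U_x$ of smooth curves through $x$, the complement of a hypersurface in a projective space.

Choose sections $s_0,s_1,s_2$ of $\mathcal O_X(D)$, with $s_0(x)\neq0$, such that $y=s_1/s_0$ and $z=s_2/s_0$ are local coordinates centred at $x$. Multiplying by $s_0^k$, we regard polynomials of degree at most $4$ in $y,z$ as elements of $V=H^0(X,kD)$. Put
$$P=y^3+z^4,\qquad Q=y^2+z^3 .$$
We use the pencil $P+tQ$, $t\in\mathbb P^1$. At $x$, it has an $E_6$ singularity for $t=0$ and a cusp for every other $t$. Its behaviour away from $x$ plays no role.

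*Small $t$.* Fix a closed Milnor ball $\mathbb B\subset X^\circ$ for $P$ at $x$, and a small open ball $\Omega\subset V$ around $P$. Curves with equation in $\Omega$ are transverse to $\partial\mathbb B$, and the smooth ones meet $\mathbb B$ in a Milnor fibre. It is classical that the $E_6$ Milnor fibre has genus $3$ and one boundary component, and is a regular neighbourhood of six vanishing cycles in the $E_6$ configuration ([AC]; see also [Pa]).

These cycles vanish along paths in $\Omega$, because $V$ contains the versal family $P+\langle1,z,z^2,y,yz,yz^2\rangle$. A general singular member of $|kD|$ has just one singular point, a node [Vo, §2.1]. So we can perturb the paths until the final node is the only singularity encountered. By the Picard–Lefschetz formula, the six twists lie in the monodromy group. Thus (i) holds for $F=\Sigma\cap\mathbb B$ whenever $\Sigma$ is smooth with equation in $\Omega$. Choose $\delta>0$ such that $P+tQ\in\Omega$ for $|t|\le\delta$.

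*Large $t$.* We have
$$\varepsilon^{-6}\,(Q+t^{-1}P)(\varepsilon^3y,\varepsilon^2z)=Q(y,z)+t^{-1}(\varepsilon^3y^3+\varepsilon^2z^4).$$
As $\varepsilon\to0$ this tends to $Q$, uniformly for $\delta\le|t|\le\infty$. The unit ball is a Milnor ball for the weighted homogeneous polynomial $Q$. So for small $\varepsilon$ the set
$$\mathbb B'=\{(\varepsilon^3y,\varepsilon^2z):|y|^2+|z|^2\le1\}$$
lies inside $\mathbb B$ and has the following property. The members with $|t|\ge\delta$, and all curves close to them, are transverse to $\partial\mathbb B'$. The smooth ones meet $\mathbb B'$ in a Milnor fibre of the cusp, which is a one-holed torus.

*Perturbing the pencil.* Replace $P$ and $Q$ by nearby general sections vanishing at $x$. The properties above persist, since the discs $|t|\le\delta$ and $|t|\ge\delta$ in $\mathbb P^1$ are compact. We may assume that no member with $|t|=\delta$ is singular. Let $\Sigma$ be the member $t=\delta$, and put $F=\Sigma\cap\mathbb B$ and $S=\Sigma\cap\mathbb B'$.

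By Zariski's theorem, the fundamental group of a projective hypersurface complement is generated by loops in a general line [Vo, Theorem 3.22]. By van Kampen's theorem, $\pi_1(U_x,\Sigma)$ is therefore generated by loops of smooth members lying in $|t|\le\delta$ or in $|t|\ge\delta$. Along a loop of the first kind, the curves pass through $x$ and stay transverse to $\partial\mathbb B$. So its monodromy can be chosen to fix $x$ and preserve $F$. In the same way, the monodromy of a loop of the second kind fixes $x$ and preserves $S$. Hence the image of $\pi_1(U_x)$ in $\widetilde\Gamma$ is generated by elements preserving $\Phi$ or $\Psi$.

*The subgroup $N$.* Let $N\subset\pi$ consist of the classes of loops in $\Sigma\cap X^\circ$ that are contractible in $X^\circ$. It contains $\Phi$, because $F\subset\mathbb B$. It is normal, because $\Sigma\setminus X^\circ$ is finite and so $\pi_1(\Sigma\cap X^\circ)\to\pi$ is onto.

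The group $\pi_1(E)$ acts on $\pi$ by pointed monodromy. If $n$ is a loop as above, then the loop $s\mapsto(\Sigma,n(s))$ in $E$ acts by conjugation by $n^{\pm1}$. Its projection to $X^\circ$ is contractible, so it is homotopic to a loop in the fibre $U_x$. This proves (ii). ∎

By the classification of surfaces, $\pi$ has standard generators of which the first two freely generate $\Psi$ and the first six freely generate $\Phi$.

We also need a basis of $\Phi$ adapted to (i). Orient the six curves and delete from each a small arc away from the crossings. What remains is a tree. Join it to $x$ inside $F$ and use it as a base point. The curves then give a free basis $a_1,\dots,a_6$ of $\Phi$. A *chain* is a sequence of distinct $a_i$ in which consecutive terms are adjacent in the diagram.

> **(3)** For each chain $(b_1,\dots,b_{m+1})$ with $m\ge1$, some $\theta\in\widetilde\Gamma$ with $\theta\Phi=\Phi$ sends $b_m$ to $b_mb_{m+1}$ or $b_{m+1}b_m$, and fixes the other terms of the chain.

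Indeed, take the twist about $b_{m+1}$ or its inverse. Put the base point on $b_m$, just outside the twisting annulus. If $m>1$, choose the side from which the tree leads to $b_{m-1}$. Then the loop $b_m$ crosses the annulus once, at its very beginning or very end. The other loops of the chain can be drawn disjoint from the annulus.

Let $\mathcal V\subset\pi$ be the union of the $\widetilde\Gamma$-orbits of $a_1,\dots,a_6$. It is invariant under conjugation. Its elements are represented by nonseparating simple closed curves whose twists lie in $\Gamma$.

## 4. A fixed point for the Milnor fibre

**Lemma 2.** *For general $(A,B,C)\in G^3$:*

*(a) the sum $\mathfrak g^A+\mathfrak g^B+\mathfrak g^C$ is direct;*

*(b) $\bigcap_{n\in\mathbb Z}(1-BA^n)\mathfrak g=(1-B)\mathfrak g^A$.*

*Proof.* In (b), the right side is contained in the left, and it has dimension at least $r$ if (a) holds. Taking orthogonal complements, it suffices to prove (a) and
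$$\dim\sum_{n=0}^{d}\mathfrak g^{BA^n}\ge d-r.\tag{4}$$
The elements with $r$-dimensional fixed space form a Zariski open set, on which the fixed space varies algebraically. So we need only one example of (a) and one of (4) in which all the fixed spaces involved have dimension $r$.

Let $T$ be a maximal torus and let $w\in N_G(T)$ represent a Coxeter element. A Coxeter element fixes no nonzero vector of $\mathfrak t$, and it has exactly $r$ orbits on the roots, each of size at least $2$ [Bo, V §6 and VI §1.11]. We describe $\mathfrak g^w$ following Kostant [Ko].

For an orbit $O$, let $\mathfrak g_O$ be the sum of its root spaces, which $w$ permutes cyclically. The fixed space of $w$ in $\mathfrak g_O$ has dimension at most $1$, and a nonzero fixed vector has all its root components nonzero. Since $\dim\mathfrak g^w\ge r$, each $\mathfrak g_O$ contains such a vector $e_O$, and these vectors form a basis of $\mathfrak g^w$.

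Choose $s\in T$ at which the roots take pairwise distinct values. Then $\mathfrak g^s=\mathfrak t$. By the Vandermonde determinant, the vectors $s^ne_O$ with $0\le n<|O|$ form a basis of $\mathfrak g_O$. In particular, (a) holds for $(s,w,sws^{-1})$.

For (4), take $A=w^{-1}sws^{-1}\in T$ and $B=w$. Then $BA^n=s^nws^{-n}$. The sum in (4) is therefore $\sum_n s^n\mathfrak g^w=\bigoplus_O\mathfrak g_O$, which has dimension $d-r$. ∎

Define two Zariski closed subsets of $\mathrm{Hom}(\Phi,G)=G^6$:

- $Y$ is the set where $\mathfrak g^{\rho(\Psi)}\ne0$;
- $Z$ is the set where the differentials $d\chi_a$, for $\chi\in\mathbb C[G]^G$ and $a\in\mathcal V\cap\Phi$, span a space of dimension less than $5d$.

Lemma 2(a) shows that $Y\ne G^6$.

**Lemma 3.** *Let $\rho\in\mathrm{Hom}(\Phi,G)$. If $(\rho(a),\rho(b),\rho(c))$ is very general in $G^3$ for every chain $(a,b,c)$, then $\rho\notin Z$. In particular, $Z\neq G^6$.*

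*Proof.* The cocycles on $\Phi$ form a space of dimension $6d$, and the coboundaries have dimension at most $d$. So let $u$ be a cocycle preserving every element of $\mathcal V\cap\Phi$. It suffices to find a fixed point for $\Phi$.

*Pairs.* Call $(a,b)\in\Phi^2$ a *vanishing pair* if $a$ and all the elements $ba^n$ lie in $\mathcal V$. We claim that if, in addition, $(A,B)=(\rho(a),\rho(b))$ is very general, then $a$ and $b$ have a common fixed point.

By (1), $a$ and each $ba^n$ have fixed points. Subtracting a coboundary, we may assume $u(a)=0$. Then $u(b)=u(ba^n)\in(1-BA^n)\mathfrak g$ for all $n$. By Lemma 2(b), $u(b)=(1-B)p$ for some $p\in\mathfrak g^A$. This $p$ is fixed by $a$ and $b$, which proves the claim.

By (3), adjacent basis elements $a,b$ form a vanishing pair. Choose a common fixed point $p_{ab}=p_{ba}$ for each edge of the diagram.

*Triples.* Let $(a,b,c)$ be a chain. By (3), $(a,b')$ is a vanishing pair for $b'=bc$ or $b'=cb$. The triple $(\rho(a),\rho(b),\rho(b'))$ is again very general, so $a$ and $b'$ have a common fixed point $q$. In the identity
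$$(q-p_{ab})+(p_{ab}-p_{bc})+(p_{bc}-q)=0,$$
the three terms lie in $\mathfrak g^{\rho(a)}$, $\mathfrak g^{\rho(b)}$ and $\mathfrak g^{\rho(b')}$ respectively. By Lemma 2(a) they vanish, so $p_{ab}=p_{bc}$.

The diagram is connected, so all the points $p_{ab}$ coincide. This point is fixed by $\Phi$. ∎

## 5. A fixed point for the surface

Call $\rho\colon\pi\to G$ *good* if $(\rho\circ\gamma)|_\Phi\notin Y\cup Z$ for every $\gamma\in\widetilde\Gamma$.

**Proposition 4.** *At a good representation, every cocycle $u$ that preserves all elements of $\mathcal V$ is a coboundary.*

*Proof.* At a point of $G^6$ outside $Y\cup Z$, the coboundaries have dimension $d$, and the cocycles preserving all elements of $\mathcal V\cap\Phi$ have dimension at most $d$. So these two spaces agree.

Apply this to the cocycle $u\circ\gamma$ at $\rho\circ\gamma$, for $\gamma\in\widetilde\Gamma$. We find that $\gamma\Phi$ has a fixed point $p_\gamma$. Since $\mathfrak g^{\rho(\gamma\Psi)}=0$, it is the only fixed point of $\gamma\Psi$, and hence the only fixed point of $\gamma\Phi$. Therefore
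$$p_{\gamma\theta}=p_\gamma\qquad\text{whenever }\theta\in\widetilde\Gamma\text{ satisfies }\theta\Phi=\Phi\text{ or }\theta\Psi=\Psi .$$

Now let $\gamma$ be conjugation by $n\in N$. Proposition 1(ii) gives $p_\gamma=p_1$. But the fixed point of $n\Phi n^{-1}$ is $n\cdot p_1$. Thus $N$ fixes $p_1$, and it fixes no other point because $N\supset\Phi$. Since $N$ is normal, $\pi$ preserves the set of fixed points of $N$. So $\pi$ fixes $p_1$. ∎

## 6. Proof of (A)

Let $R\subset\mathrm{Hom}(\pi,G)$ be the set of representations with obstruction $\sigma$. It is irreducible [Li]. Every element of the universal cover of $G$ is a commutator [Re]. So, using the fourth handle, any representation of $\Phi$ extends to a point of $R$. Thus restriction $R\to G^6$ is onto. Since $\widetilde\Gamma$ is countable, a very general $\rho\in R$ has two properties:

- it is good;
- for every $a\in\mathcal V$, the element $\rho(a)$ generates a Zariski dense subgroup of a maximal torus.

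Let $f$ be a $\Gamma$-invariant rational function on $\mathcal X_G^\sigma$, pulled back to $R$, and let $\rho$ be very general. Since $df_\rho$ vanishes on coboundaries, $df_\rho=\omega(\,\cdot\,,u)$ for some cocycle $u$.

Fix $a\in\mathcal V$, write $\rho=(A_1,B_1,\dots)$ as in §2, and let $T$ be the maximal torus containing $A_1$. The twist about $a$ lies in $\Gamma$, so $f$ is constant on the points $(A_1,B_1A_1^n,\dots)$. It is therefore constant on their Zariski closure $(A_1,B_1T,\dots)$. This set contains the twist flow lines through $\rho$. By (2),
$$d\chi_a(u)=\pm\, df_\rho(\tau_{\chi,a})=0\qquad\text{for all }\chi .$$
By Proposition 4, $u$ is a coboundary, so $df_\rho=0$. Hence $f$ is constant.

A finitely presented group acting on an irreducible complex affine variety with no nonconstant invariant rational function has a Zariski dense orbit [KPS, Theorem 2.2]. Applying this general fact to $\pi_1(U)$ proves (A). ∎

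## 7. Proof of (B)

For ergodicity we must also know that the representations which are not good do not disconnect the representation space.

**Lemma 5.** *$Z$ has codimension at least $2$ in $G^6$.*

*Proof.* Suppose $H$ is an irreducible component of $Z$ of codimension $1$. We show that $H$ projects dominantly to $G^3$ for every chain $(b_1,b_2,b_3)$. Lemma 3 then says that a very general point of $H$ is not in $Z$, which is absurd.

In the $E_6$ diagram, every such chain extends, possibly after reversal, to a chain $(b_1,b_2,b_3,b_4)$. Suppose the projection is not dominant. Let $m\le3$ be least such that the projection $H\to G^m$ to the coordinates $b_1,\dots,b_m$ is not dominant. Since $H$ is a hypersurface, $H=H'\times G^{6-m}$ for a proper closed subset $H'\subset G^m$.

Take $\theta$ as in (3) for the chain $(b_1,\dots,b_{m+1})$. It permutes $\mathcal V\cap\Phi$, so it preserves $Z$. Hence some power $\theta^n$ with $n\ge1$ preserves $H$. This power multiplies $\rho(b_m)$ on one side by $\rho(b_{m+1})^n$ and fixes the earlier coordinates.

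The coordinate $\rho(b_{m+1})$ is unconstrained on $H$, and $n$th powers are dense in $G$. So $H'$ is a union of fibres of $G^m\to G^{m-1}$. It dominates $G^{m-1}$ by the minimality of $m$. Therefore $H'=G^m$, a contradiction. ∎

The next lemma is a routine dimension count for real semialgebraic sets. Put $\mu_m(A_1,B_1,\dots,A_m,B_m)=\prod_i[A_i,B_i]$.

**Lemma 6.** *(a) The pairs in $K^2$ fixing a nonzero vector of $\mathfrak k$ form a set of codimension at least $2$.*

*(b) For $m\ge2$, every fibre of $\mu_m\colon K^{2m}\to K$ has dimension at most $(2m-1)d$.*

*Proof.* Given a tuple in $K$, let $\mathfrak z$ be a maximal abelian subalgebra of its fixed space in $\mathfrak k$. Let $L$ be the centralizer of $\mathfrak z$ in $K$. Then $L$ is connected and contains the tuple. By maximality, the fixed space of the tuple in $\mathfrak l$ is exactly $\mathfrak z$.

The group $L$ is determined by a maximal torus and the set of roots vanishing on $\mathfrak z$. So there are finitely many such $L$ up to conjugacy. The conjugates of $L$ form a family of dimension at most $e=d-\dim L$. Here $e$ is the number of roots not vanishing on $\mathfrak z$. These roots come in opposite pairs and span the dual of $\mathfrak z$, so $e\ge2\dim\mathfrak z$.

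(a) If $\mathfrak z\ne0$, the pairs lying in conjugates of $L$ have dimension at most $e+2(d-e)\le2d-2$.

(b) The rank of $\mu_m\colon L^{2m}\to L$ at a tuple is the codimension in $\mathfrak l$ of its fixed space [G1, §3.7]. At our tuples it is therefore at least $d-e-e/2$. So the tuples in a given fibre that give rise to conjugates of $L$ have dimension at most
$$e+(2m-1)(d-e)+e/2\le(2m-1)d .\qquad∎$$

*Proof of (B).* Let $M$ be the manifold of representations $\pi\to K$ with obstruction $\sigma$ that fix no nonzero vector of $\mathfrak k$. It is nonempty and connected [Ra], since $M/K$ is the moduli space of stable $G$-bundles of type $\sigma$. The symplectic measure is carried by $M/K$, and a set is null exactly when its preimage in $M$ is Lebesgue null.

By Lemma 6(b) with $m=g-3$, the fibres of restriction $M\to\mathrm{Hom}(\Phi,K)=K^6$ have dimension at most $\dim M-6d$. So taking preimages does not lower codimension. Since $K$ is a real form of $G$, Lemmas 5 and 6(a) show that $(Y\cup Z)\cap K^6$ has real codimension at least $2$.

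The points of $M$ that are not good thus form a countable union of submanifolds of codimension at least $2$. By transversality, the good points form a path-connected set of full measure. The same bound on fibres shows that, for almost every $\rho$, each $\rho(a)$ with $a\in\mathcal V$ generates a dense subgroup of a maximal torus of $K$.

Let $f$ be the pullback to $M$ of a bounded $\Gamma$-invariant Borel function, and let $a\in\mathcal V$. For almost every $\rho$, the twist about $a$ acts on the torus $(A_1,B_1T,\dots)$ as an ergodic translation, where now $T\subset K$. So $f$ is almost everywhere constant on almost every such torus. By Fubini's theorem, $f$ is almost everywhere invariant under the twist flows of the real and imaginary parts of the $\chi_a$. Thus the derivative of $f$, as a distribution, vanishes along these twist fields. It also vanishes along the fields generating conjugation.

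At a good point these fields span the tangent space. Indeed, their span contains $\ker\omega$, and by (2) and Proposition 4 its $\omega$-orthogonal is $\ker\omega$. Hence $f$ is almost everywhere constant near each good point. The good points form a connected set of full measure, so $f$ is almost everywhere constant on $M$. ∎
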